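\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\T{\mathcal{T}}
\def\I{\mathcal{I}}
\def\PGL{\mathrm{PGL}}
\def\Aut{\mathrm{Aut}}
\def\pf{\par\smallskip\textit{Proof.}\ }
\def\qed{\hfill$\square$\par}
\newcommand{\sect}[1]{\par\vspace{3ex}{\bf #1}\par}
\newcommand{\para}[1]{\par\vspace{1.5ex}{\bf #1}\ }

\title{{\large\bf An Intrinsic Criterion for Realizing Graphs of Groups\\ over $p$-adic Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\sect{1. Introduction}

\vspace{1ex}
Let $K$ be a finite extension of $\Q_p$. A discrete subgroup $\Gamma$ of
$\PGL(2,K)$ acts on the Bruhat-Tits tree $\T_K$ with finite stabilizers, so
each $\Gamma$-stable subtree yields a graph of finite groups with fundamental
group $\Gamma$. For finitely generated $\Gamma$, Kato \cite{Kat00} singled out
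the subtree $\T^*_\Gamma$ spanned by the fixed points in $\P^1$ of the
non-trivial elements. Its quotient, the {\it Kato graph}, displays the genus
and the branch points of the curve uniformized by $\Gamma$. Kato asked which
trees of groups occur, and proved \cite[Theorem 3.6]{Kat00} that, up to
contraction, they are the $*$-admissible ones. Now $*$-admissibility asks for
a suitable placement of the whole tree in $\T_K$ and of all its vertex groups
in $\PGL(2,K)$. The theorem certifies such a placement, but does not say when
one exists. This leaves the following

\vspace{1ex}
{\bf Question.} {\sl Given $K$ and a graph of finite groups, how can one tell
from the graph of groups alone whether it comes from a discrete subgroup of
$\PGL(2,K)$?}

\vspace{1ex}
We answer this for every $K$ and every graph of groups. Let $\Gamma$ be the
fundamental group and $X$ the Bass-Serre tree. A {\it realization} is an
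embedding of $\Gamma$ in $\PGL(2,K)$ with an equivariant embedding of $X$ in
$\T_K$, whose image contains the mirrors (2.5) of all elements of finite order.
In the setting of \cite{Kat00} the answer reads as follows (Corollary 3.18).

\vspace{1ex}
{\bf Theorem.} {\sl A tree of finite groups has a realization over $K$ in which
all elements of finite order have $K$-rational fixed points if and only if:
\begin{enumerate}
\item[\rm(1)] the valencies of $X$ are at most $q+1$, each vertex group is
$Z_n$, $D_n$, $A_4$, $S_4$ or $A_5$, and $K$ contains a root of unity of order
$n$, $2n$, $12$, $24$ or $60$, respectively;
\item[\rm(2)] the fixed locus in $X$ of each element of finite order $n>1$ is
the closed neighborhood of radius $\nu(\zeta_n-1)$ of a straight line;
\item[\rm(3)] the pointwise stabilizer of each half-line of $X$ is cyclic.
\end{enumerate}}

Thus the familiar shape of fixed loci \cite[Lemma 2.10]{Kat00} is essentially
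the only obstruction, even for $p=2,3,5$. Our main result, Theorem 3.7, removes
the remaining hypotheses. It allows any quotient graph, groups which are not
finitely generated, inversions, and elements without rational fixed points. It
therefore describes the actions on $\T_K$ of all discrete subgroups of
$\PGL(2,K)$, lattices included.

One new obstruction appears. It is a cohomology class mod $2$, carried by
circuits of icosahedral subgroups, and it exists only for $p=2$. For odd $p$ it
follows that a discrete subgroup of $\Aut(\T_K)$ is conjugate into $\PGL(2,K)$
as soon as its virtually cyclic subgroups are (Corollary 3.20). For $p=2$ this
is false, and no criterion which inspects only pieces of bounded size of the
graph can exist (4.2).

The closest earlier work is the following. Herrlich \cite{Her82} and van der
Put and Voskuil \cite{PV04} gave criteria for the amalgam of a finite tree of
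finite groups to embed discontinuously (see also the account in \cite{VP17}).
There the object to be embedded is the abstract group, and the field may be
enlarged. Kato \cite{Kat99,Kat05} classified the triangle groups of Mumford
type, and Bradley \cite{Bra02} described Kato graphs by pasting the trees of
finite groups. Over a fixed field, Conder and Schillewaert \cite{CS22} studied
groups with two generators, and Du \cite{Du26} dyadic lattices of minimal
covolume. We take the notion of mirror from Kato, and our gluing argument is a
converse to the pasting of Kato and Bradley. Fixed loci of non-split elements,
and distances between them such as the one in (A5) below, were computed by
Arenas-Carmona with Saavedra and with Bravo \cite{AS14,AB17}. What we add is
that these necessary conditions, together with the icosahedral class, suffice.
We do not treat fields of positive characteristic, nor do we list the
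resulting groups up to abstract isomorphism.

The paper is arranged as follows. \S2 recalls known facts on trees and finite
groups. In \S3 we define admissible structures and the icosahedral class, and
prove the main theorem and its corollaries. \S4 contains examples.

\vspace{1ex}
{\sl Notation and conventions.} The residue field of $K$ is $k$, of order $q$.
The valuation $\nu$ on $\overline K$ is normalized by $\nu(K^\times)=\Z$, and
$e=\nu(p)$. We write $\zeta_n$ for a root of unity of order $n$. For a group
element $g$ of finite order $n>1$ we put
$$
r(g)=\nu(\zeta_n-1)=
\begin{cases} e/\varphi(n)&\text{if $n$ is a power of $p$,}\\ 0&\text{otherwise,}\end{cases}
$$
where $\varphi$ is Euler's function. The group $Z_n$ is cyclic of order $n$,
and $D_n$ $(n\ge2)$ is dihedral of order $2n$.

\sect{2. Trees and groups}

\vspace{1ex}
The material of this section is known. We include short proofs to fix the
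normalizations.

\para{2.1.} {\sl Trees.} Trees are simplicial, with edges of length $1$, and
group actions may invert edges. A {\it node} is a vertex or the midpoint of an
edge, and a {\it half-edge} is the segment between two adjacent nodes. Nodes
and half-edges form a tree on which there are no inversions, and quotient
graphs are taken with respect to it. Every finite group fixes a node. We write
$X^g$ for the fixed locus of $g$.

A half-edge $\sigma$ at a node $x$ {\it leads to} a point or end $y$ if the
path from $x$ to $y$ begins with $\sigma$. An element fixing $x$ and $y$ then
fixes $\sigma$. We denote by $(y|z)_x$ the length of the common part of the
paths from $x$ to $y$ and to $z$. These numbers determine, up to isometry, any
finite union of paths issuing from $x$.

\para{2.2.} {\sl Finite subgroups.} The finite subgroups of
$\PGL(2,\overline K)$ are $Z_n$, $D_n$, $A_4$, $S_4$ and $A_5$. We call $A_4$
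{\it tetrahedral} and $A_5$ {\it icosahedral}. Those which embed in
$\PGL(2,K)$, and their conjugacy classes, are listed in \cite{Bea09}. A
non-cyclic group $G$ of the list fixes no point of $\P^1(\overline K)$, and by
inspection it has the following properties.

\smallskip
(2.2.1) {\sl Each $g\ne1$ lies in a unique maximal cyclic subgroup $C$. The
normalizer of $C$ is dihedral of order $2|C|$, except for the subgroups of
order $2$ in $D_n$ with $n$ odd and those of order $3$ in $A_4$. These are
self-normalizing, and form a single conjugacy class.}

\smallskip
(2.2.2) {\sl If $G$ contains no $D_2$, then $G\cong D_n$ with $n$ odd.}

\smallskip
Put $N(G)=n,\,2n,\,12,\,24,\,60$ for $G=Z_n,\,D_n,\,A_4,\,S_4,\,A_5$.

\smallskip
(2.2.3) {\sl $G$ embeds in $\PGL(2,K)$ with all fixed points of its non-trivial
elements in $\P^1(K)$ if and only if $\zeta_{N(G)}\in K$.}

\smallskip\noindent
For $Z_n$ and $D_n$ this is seen on the normal forms $\zeta_nz$ and $1/z$. For
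the other groups, necessity follows from their cyclic and dihedral subgroups.
Sufficiency follows from Klein's normal forms, which are defined over
$\Q(\zeta_4)$ or $\Q(\zeta_5)$.

\para{2.3.} {\sl Elements of finite order.} Let $\gamma\in\PGL(2,K)$ have
finite order $n>1$, and let $\tilde\gamma$ be a matrix lifting it. Its
derivatives at its two fixed points in $\P^1(\overline K)$ are mutually inverse
roots of unity of order $n$, its {\it multipliers}. If $n=2$, the class of the
scalar $\tilde\gamma^2=-\det\tilde\gamma$ in $K^\times/K^{\times2}$ is its {\it
discriminant}.

The quadratic algebra $K_\gamma=K[\tilde\gamma]$ is either $K\times K$ or a
field. It is generated by a root of $t^2-(\zeta_n+\zeta_n^{-1})t+1$ if
$n\geq3$, and by a square root of the discriminant if $n=2$. We call $\gamma$
{\it split}, {\it unramified} or {\it ramified} according to the type of
$K_\gamma$.

\para{2.4. Lemma.} {\sl Two embeddings $\rho,\rho'$ of a finite group $G$ in
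$\PGL(2,K)$ are conjugate in $\PGL(2,K)$ if they give every element the same
multipliers and every involution the same discriminant.}

\pf For each $g\ne1$ we can choose lifts $A_g,A'_g$ of $\rho(g),\rho'(g)$ with
the same characteristic polynomial. This settles the cyclic case. In general
the adjoint representations $G\to\mathrm{SO}(3,\overline K)$ have the same
character. They are thus conjugate under
$\mathrm O(3,\overline K)=\{\pm1\}\times\mathrm{SO}(3,\overline K)$, so
$\rho'=h\rho h^{-1}$ with $h\in\PGL(2,\overline K)$. Comparing determinants
gives $hA_gh^{-1}=\pm A'_g$. If $G$ is not cyclic, the $A_g$ have no common
eigenvector over $\overline K$, so they generate the algebra $\mathrm M(2,K)$.
Hence $h$ normalizes this algebra, and $h\in\PGL(2,K)$ by the Skolem-Noether
theorem. \qed

\smallskip
In particular, the icosahedral subgroups of $\PGL(2,K)$ are conjugate. Indeed,
$A_5$ is perfect, so its involutions have discriminant $-1$, and its outer
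automorphism exchanges the two possible pairs of multipliers of an element of
order $5$.

\para{2.5.} {\sl Mirrors.} If $\gamma$ is split, its {\it mirror} $M(\gamma)$
is the straight line in $\T_K$ joining its fixed points. Otherwise $M(\gamma)$
is the unique point of $\T_K$ fixed by $K_\gamma^\times$. This is a vertex if
$\gamma$ is unramified and a midpoint if $\gamma$ is ramified. In the ramified
case put $\delta(\gamma)=(\mathfrak d-1)/2$, where $\mathfrak d$ is the
valuation of the discriminant of $K_\gamma/K$. In the other cases put
$\delta(\gamma)=0$. Let
$$
s(\gamma)=r(\gamma)-\delta(\gamma).
$$
Note that $\delta(\gamma)=0$ whenever $p$ is odd.

\para{2.6. Lemma} (cf.\ \cite[2.10]{Kat00}, \cite{AS14}). {\sl
{\rm(1)} The fixed locus of $\gamma$ in $\T_K$ is
$\{x: d(x,M(\gamma))\le s(\gamma)\}$.

{\rm(2)} The group $K_\gamma^\times$ is transitive on the half-edges outside
$M(\gamma)$ at any given distance from it. If $\gamma$ is split, it induces all
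translations of $M(\gamma)$ of integral length.}

\pf Let $L/K$ be a finite Galois extension splitting $\gamma$. Scale $\T_L$ so
that it contains $\T_K$ isometrically, and let $\widehat M$ be the mirror of
$\gamma$ in $\T_L$. For a unit $\lambda$, the map $z\mapsto\lambda z$ fixes the
disc $\{\nu(z-a)\ge t\}$ exactly when $\nu(\lambda-1)+\nu(a)\ge t$. So its
fixed locus is the $\nu(\lambda-1)$-neighborhood of the line joining $0$ and
$\infty$. This proves (1) in the split case, where (2) is also clear.

If $\gamma$ is not split, some Galois automorphism reverses $\widehat M$ and
fixes $\T_K$ pointwise, so these two trees have at most one common point. The
point of $\T_K$ nearest to $\widehat M$ is fixed by $K_\gamma^\times$, hence is
$M(\gamma)$. Let $\theta\in K_\gamma$ be a prime element in the ramified case,
and a unit generating the residue extension in the unramified case. Its only
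fixed point in $\T_K$ is $M(\gamma)$. Therefore
$d(M(\gamma),\widehat M)=\nu(\theta/\bar\theta-1)=\delta(\gamma)$. Thus in all
cases
\begin{equation}
d(x,\widehat M)=d(x,M(\gamma))+\delta(\gamma)\qquad(x\in\T_K),\tag{2.6.1}
\end{equation}
which gives (1). Finally, the vertices at a given distance from $M(\gamma)$ are
the classes of lattices in $K_\gamma$ with a given ring of multipliers. Such
lattices are principal over that ring, whence (2). \qed

\sect{3. Realization of graphs of groups}

\para{3.1.} Let a group $\Gamma$ act on a tree $X$ with finite stabilizers. By
\cite[I.5]{Ser80}, a graph of finite groups is the same thing as such an action
without inversions. A {\it realization} of $(\Gamma,X)$ over $K$ consists of an
injective homomorphism $\rho\colon\Gamma\to\PGL(2,K)$ and an equivariant
simplicial embedding $f\colon X\to\T_K$ whose image contains the mirrors of all
non-trivial elements of finite order of $\rho(\Gamma)$. The group
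$\rho(\Gamma)$ is then discrete, since it meets the open stabilizer of a vertex
in a finite group. Every discrete subgroup arises in this way, for instance
with $X=\T_K$.

\para{3.2. Definition.} An {\it admissible structure} on $(\Gamma,X)$ over $K$
consists of a conjugation invariant function $\alpha$ from the involutions of
$\Gamma$ to $K^\times/K^{\times2}$, and of a subset $M(g)\subset X$, called the
{\it mirror}, for each $g\ne1$ of finite order. These are subject to five
conditions.
\begin{enumerate}
\item[(A1)] The valencies of $X$ are at most $q+1$. Each finite subgroup of
$\Gamma$ embeds in $\PGL(2,K)$ so that every involution $a$ receives the
discriminant $\alpha(a)$.
\end{enumerate}
By 2.3, the type of $g$ and the number $s(g)$ depend only on the order of $g$
and on $\alpha$. So the remaining conditions do not refer to any embedding.
\begin{enumerate}
\item[(A2)] $M(g)$ is a straight line, a vertex or a midpoint according as $g$
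is split, unramified or ramified. One has
$M(\gamma g\gamma^{-1})=\gamma M(g)$ for $\gamma\in\Gamma$, and $M(g^j)=M(g)$
if $g^j\neq1$. Moreover
$$X^g=\{x: d(x,M(g))\le s(g)\}.$$
\item[(A3)] The pointwise stabilizer of a half-line in a mirror is cyclic.
\item[(A4)] An element which translates a line $M(g)$ along itself commutes
with $g$.
\item[(A5)] If $a,b$ have order $p$ and generate a finite non-cyclic group,
then
$$
d(M(a),M(b))=
\begin{cases}
s(a)+s(b)&\text{if $p$ is odd,}\\
\max\{0,\ s(a)+s(b)-r(ab)\}&\text{if $p=2$.}
\end{cases}
$$
\end{enumerate}
An admissible structure restricts to every subgroup of $\Gamma$.

\para{3.3.} {\sl Poles and hulls.} The following remarks use only (A1)--(A3).
If $r(g)=0$, then $s(g)=0$ and $X^g=M(g)$. All finite cyclic groups containing
$g\neq1$ fix $M(g)$ pointwise, so they lie in one finite group. By (2.2.1)
there is a largest one, $C$. We write $M(C)=M(g)$.

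If $M(C)$ is a line, its ends $z,\bar z$ are called {\it poles}. By (A3), the
elements of finite order fixing $z$ are exactly those of $C$. Hence distinct
mirrors have no common pole, and the stabilizer of the line $M(C)$ is the
normalizer of $C$. An element of this normalizer which is not in $C$ either
translates or reverses $M(C)$. In the second case it generates with $C$ a
finite group, so it inverts $C$ by (2.2.1). If $M(C)$ is a point, the
normalizer of $C$ is finite, and acts on $C$ by $\pm1$. In particular:

\smallskip
(3.3.1) {\sl A dihedral subgroup fixes exactly one point of the mirror of its
rotations. If $p$ is odd, a subgroup $D_2$ fixes exactly one point of $X$.}

\smallskip
For a finite subgroup $G\ne1$, the {\it hull} $Y_G$ is the smallest subtree
containing the mirrors of its elements.

\para{3.4. Lemma.} {\sl If all mirrors are lines, then {\rm(A5)} follows from
{\rm(A1)--(A3)}.}

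\pf Let $p$ be odd. Then $G=\langle a,b\rangle$ is $A_4$ or $A_5$, and by
(3.3.1) it fixes a single point $c$. It is the normal closure of $a$, so $a$
fixes no neighborhood of $c$. Hence $d(c,M(a))=r(a)$, and likewise for $b$. The
half-edges at $c$ leading to $M(a)$ and to $M(b)$ differ, since $G$ fixes no
half-edge. This gives (A5).

Let $p=2$ and $u=ab$. Both $a$ and $b$ reverse $M(u)$ about the same point $c$.
So $M(a)$ and $M(b)$ project to $c$ on $M(u)$, and by (A2) they are at distance
exactly $e$ from $c$. Let $t\le e$ be the length of the common part of the
segments from $c$ to these two mirrors, and let $\ell$ be the half-line from
$c$ to a pole of $a$. As $a$ fixes $\ell$, the elements $b$ and $u$ fix the
same initial segment of $\ell$, whose length is $r(u)\le e$. By (A2) for $b$,
this length is $2t$ if $t<e$, and at least $2e$ if $t=e$. Thus $2t=r(u)$ and
$d(M(a),M(b))=2e-r(u)$. \qed

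\para{3.5. Lemma.} {\sl A realization induces an admissible structure.}

\pf We may assume $\Gamma\subset\PGL(2,K)$ and $X\subset\T_K$. Conditions (A1)
and (A2) follow from Lemma 2.6. Condition (A3) holds because a finite group
fixing a point of $\P^1$ is cyclic, and (A4) holds because the elements fixing
two given points of $\P^1$ commute. For (A5), take $L$ splitting all elements
of $\langle a,b\rangle$. Lemma 3.4 gives the distance $\Delta>0$ between the
mirrors of $a$ and $b$ in $\T_L$. Projecting to $\T_K$ and using (2.6.1), we
get $d(M(a),M(b))=\max\{0,\Delta-\delta(a)-\delta(b)\}$. \qed

\para{3.6.} {\sl The icosahedral class.} Let $p=2$, and let $(\Gamma,X)$ carry
an admissible structure. We shall prove in Corollary 3.11 that each icosahedral
subgroup $G\subset\Gamma$ has the following property.

\smallskip
(3.6.1) {\sl $G$ fixes a unique point $c$. The mirror of each subgroup
$C\subset G$ of order $3$ is a line through $c$. If $z,\bar z$ are its poles,
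the stabilizers $A_G(z)$, $A_G(\bar z)$ of the half-edges at $c$ leading to
them are the two tetrahedral subgroups of $G$ containing $C$.}

\smallskip
No group of 2.2 contains $A_5$ properly. So $G=\Gamma_c$, and the subgroups of
order $3$ and $5$ of $G$ are maximal finite cyclic subgroups of $\Gamma$.

Let $g\in G$ have order $3$, and let $A\ni g$ be tetrahedral. Identify $G$ with
the alternating group so that $g=(123)$ and $A$ fixes the letter $5$, and let
$\Sigma(g,A)$ be the conjugacy class of $(12345)$ in $G$. This does not depend
on the identification. It changes into the other class of elements of order $5$
if $g$ is inverted, and also if $A$ is replaced by the other tetrahedral
subgroup containing $g$.

An {\it orientation} of a subgroup of order $3$ of $G$ is a bijection
$z\mapsto g_z$ from its two poles to its two generators. An {\it orientation}
of a subgroup of order $5$ is a pair $\{h,h^{-1}\}$ of generators. Each such
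subgroup has two orientations. By 3.3 and (A4), they are invariant under its
normalizer in $\Gamma$, so they can be regarded as orientations of its
conjugacy class. We say that $z\mapsto g_z$ and $\{h,h^{-1}\}$ {\it correspond
in $G$} if
$$
h\in\Sigma(g_z,A_G(z)).
$$
This is independent of the pole $z$, and it is a bijection between the two sets
of orientations.

Let $\I$ be the following graph. Its vertices are the $\Gamma$-conjugacy
classes of subgroups of order $3$ or $5$ which lie in an icosahedral subgroup.
Each conjugacy class of icosahedral subgroups gives one edge, joining the
classes of its subgroups of order $3$ and $5$. The orientations and their
correspondences form a double covering of $\I$. Its class
$$
\varepsilon(\Gamma,X)\in H^1(\I,\Z/2\Z)
$$
is the {\it icosahedral class}. It vanishes exactly when one can choose
conjugation invariant orientations which correspond in every icosahedral
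subgroup. For odd $p$ we put $\varepsilon(\Gamma,X)=0$.

\para{3.7. Theorem.} {\sl Let $K$ be any finite extension of $\Q_p$, and let
$\Gamma$ act on a tree $X$ with finite stabilizers. Then $(\Gamma,X)$ has a
realization over $K$ if and only if it carries an admissible structure over $K$
and $\varepsilon(\Gamma,X)=0$. In that case every admissible structure on
$(\Gamma,X)$ is induced by a realization.}

\para{3.8.} The proof requires some lemmas. The first two show that the hull of
a finite group is determined by the axioms.

Let a finite non-cyclic group $G$ act on trees $X$ and $X'$, with admissible
structures having the same $\alpha$. A {\it matching} is an equivariant
bijection $\beta$ from the poles in $X$ to those in $X'$ which sends the poles
of each element to the poles of the same element. For a maximal cyclic subgroup
$C$ with poles, the group $N_G(C)/C$ acts freely on them. So matchings exist,
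and there are two independent choices for each conjugacy class of such $C$. We
call the passage from one choice to the other a {\it flip}.

We say that $\beta$ {\it extends} if it is induced by an isometry
$Y_G\to Y'_G$ which maps each mirror onto the corresponding one. Such an
isometry is unique, hence equivariant. It takes vertices to vertices. Indeed,
it respects the type of a mirror which is a point, and if there is no such
mirror, then $Y_G$ has a branch point, which is a vertex on both sides.

\para{3.9. Lemma.} {\sl Let $p$ be odd. Every matching extends, possibly after
a flip at the poles whose stabilizer has order $2$.}

\pf First let $G$ be dihedral with rotation subgroup $R$, and let $c$ be its
fixed point on $M(R)$. We show that no flip is needed. The mirror of a
reflection is its fixed locus, so it meets $M(R)$ exactly in $c$. Hence $Y_G$
is the union of $c$ and the half-lines from $c$ to the poles. If $z$ is a pole
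of a reflection and $1\ne u\in R$, then $(z|uz)_c=r(u)$ by (A2).

Conversely, let $y\ne z$ be poles with $(y|z)_c>0$. They are poles of distinct
reflections $b'$ and $b$. The rotation $b'b$ fixes a point outside $M(R)$, so
its order is a power of $p$. Therefore $b'=ubu^{-1}$ with $u\in R$ of $p$-power
order. The poles $uz$ and $y$ of $b'$ are reached through the same half-edge at
$c$, so $y=uz$. Thus all numbers $(y|z)_c$ are determined by the action of $G$
on the poles, and every matching extends.

Now let $G$ be $A_4$, $S_4$ or $A_5$. By (3.3.1) it fixes a single point $c$,
which lies on the mirrors of all elements of order different from $p$. The
subgroups $P$ of order $p$, if there are any, are conjugate. Their mirrors are
within distance $r=e/(p-1)$ of $c$, and at mutual distance $2r$ by (A5). So
they are at distance exactly $r$ from $c$. They are reached through distinct
half-edges $\sigma_P$, and $\sigma_P$ is the only half-edge at $c$ fixed by
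$P$.

Suppose that a half-edge at $c$ leads to points of two different mirrors. Its
stabilizer is then non-cyclic. By (3.3.1) and (2.2.2) it is a group $D_n$ with
$n$ odd, and $n=p$ because otherwise it would fix only one point. So the
half-edge is some $\sigma_P$, and its stabilizer is $N_G(P)$. Hence each branch
of $Y_G$ at $c$ not containing a $\sigma_P$ is a single half-line. For $G=A_4$,
the branch through $\sigma_P$ is a segment of length $r$ with $M(P)$ attached.
In these cases every matching extends over the branch.

In the remaining case $H=N_G(P)\cong D_p$, and the branch of $Y_G$ through
$\sigma_P$ is that of $Y_H$. A reflection $b\in H$ fixes $\sigma_P$, so $M(b)$
is a line, and $c$ is one of its two points at distance $r$ from $M(P)$. By the
dihedral case the matching extends to $Y_H\to Y'_H$. A flip at the poles of the
conjugates of $b$ exchanges the two possible images of $c$, so we can arrange
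that $c$ goes to $c'$. By equivariance the matching then extends over all the
branches. Finally, $\langle b\rangle$ is a maximal cyclic subgroup of $G$, so
this flip is of the stated kind. \qed

\para{3.10. Lemma.} {\sl Let $p=2$. Every matching extends, except that for
$G\cong A_5$ a flip at the poles whose stabilizer has order $3$ may be needed.}

\pf We begin with the involutions. Let $c$ be a node fixed by $G$. For an
involution $a$, let $m(a)$ be the point of $M(a)$ nearest to $c$. Suppose that
$M(a)$ is a line, so that $s(a)=e$, and let $b\ne a$ be an involution. Then
$d(M(a),M(b))\ge s(b)$ by (A5). So $M(b)$ is a point or is disjoint from
$M(a)$, and $b$ fixes at most one point of $M(a)$. Since $b$ fixes the path
from $c$ to $M(b)$, the projection of $M(b)$ to $M(a)$ is $m(a)$. In particular
$m(a)$ does not depend on $c$.

It follows that $d(m(a),m(b))=d(M(a),M(b))$ for all $a\neq b$, and this number
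is prescribed by (A5). Let $W_0$ be the finite tree spanned by the points
$m(a)$. The tree $W$ spanned by the mirrors of the involutions consists of
$W_0$ and of pairwise disjoint lines $M(a)$, each meeting $W_0$ only in $m(a)$.
So there is an equivariant isometry $W\to W'$ which agrees with the given
matching.

It remains to attach the mirrors $M(C)=X^C$ of the maximal cyclic subgroups $C$
of odd order. No element $\ne1$ of $C$ commutes with an involution. So
$M(C)\cap W=W_0^C$, and this set is not empty. We shall use twice:

\smallskip
(3.10.1) {\sl If a half-edge of $M(C)$ has a non-cyclic stabilizer $H$, then
$H\cong A_4$.}

\smallskip\noindent
Indeed, no element of $H$ reverses $M(C)$, so $C$ is self-normalizing in $H$
and (2.2.1) applies.

We claim that $W_0^C$ is a point unless $G\cong A_5$ and $|C|=3$. Choose a node
$c_0\in W_0$ fixed by $G$. If $G$ is $A_4$ or $S_4$, take the center of the
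tripod spanned by the three points $m(a)$ with $a$ in the normal subgroup
$D_2$. If $W_0^C\ne\{c_0\}$, then $C$ fixes a half-edge of $W_0$ at $c_0$. This
half-edge leads to some $m(a)$, so it is fixed by $a$. By (3.10.1) its
stabilizer is tetrahedral, and it leads to the points $m(a)$ of all three
involutions of that group. For $A_4$ and $S_4$ this contradicts the choice of
$c_0$, and a dihedral group contains no $A_4$. The claim follows.

If $M(C)$ is a point, it equals $W_0^C$, and the isometry respects it. If
$M(C)$ is a line, it leaves $W$ towards each pole $z$ at an endpoint $x(z)$ of
$W_0^C$. By the claim, the isometry $W\to W'$ takes $x(z)$ to $x(\beta z)$,
after a flip in the exceptional case.

Finally we compute the overlaps of the half-lines from the points $x(z)$ to the
poles $z$. Those of two poles $y\neq z$ can meet only if $x(y)=x(z)=x$. If
$y=az$ for an involution $a$, then $a$ fixes $x$, and (A2) gives
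$$
(y|z)_x=s(a)-d(x,M(a)).
$$
Conversely, suppose $(y|z)_x>0$. The common first half-edge has a tetrahedral
stabilizer by (3.10.1). One of its involutions $a$ conjugates $G_z$ to $G_y$.
Then $az$ and $y$ are poles of $G_y$ reached through the same half-edge, so
$y=az$. The overlaps are thus the same in $X$ and $X'$, and the matching
extends. \qed

\para{3.11. Corollary.} {\sl Statement {\rm(3.6.1)} holds.}

\pf By (A1) and Lemmas 3.5 and 3.10, we may assume $G\subset\PGL(2,K)$ and
$X=\T_K$. Having no subgroup of index $2$, the group $G$ fixes a vertex $c$. It
acts on the set $\P^1(k)$ of edges at $c$. The kernel is a $2$-group, so the
action is faithful. A subgroup $D_2$ has exactly one fixed point in $\P^1(k)$,
which is therefore fixed by its tetrahedral normalizer. The group $G$ fixes no
point of $\P^1(k)$, since point stabilizers in $\PGL(2,k)$ are solvable. So $c$
is its only fixed point, and the five tetrahedral subgroups are the stabilizers
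of five distinct edges. A subgroup $C$ of order $3$ fixes two of these edges,
and they lie in $X^C=M(C)$. \qed

\para{3.12.} {\sl Charts.} Let $p=2$, and suppose that $\PGL(2,K)$ has an
icosahedral subgroup $G$. Fix $\omega=\zeta_3$. If $g\in G$ has multiplier
$\omega$ at the pole $z$, the elements of $\Sigma(g,A_G(z))$ have a certain
pair of multipliers $\zeta^{\pm1}$, of order $5$. This pair does not depend on
$G$ and $z$, because the icosahedral subgroups are conjugate (2.4) and each is
transitive on its poles with stabilizer of order $3$. So, in a realization,
orientations which correspond everywhere are given by the rule:

\smallskip
(3.12.1) {\sl $g_z$ has multiplier $\omega$ at $z$, and $h$ has multipliers
$\zeta^{\pm1}$.}

\smallskip\noindent
Together with Lemma 3.5, this proves the necessity in Theorem 3.7.

From now on $p$ is arbitrary, and we fix an admissible structure on
$(\Gamma,X)$ with $\varepsilon(\Gamma,X)=0$. For each maximal finite cyclic
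subgroup $C$ choose a pair of mutually inverse faithful characters
$C\to\overline K{}^\times$. If $M(C)$ is a line, assign one of them to each
pole. By 3.3 and (A4) this can be done $\Gamma$-equivariantly. We call these
characters the {\it prescribed multipliers}. If $p=2$, we first choose
orientations which correspond in every icosahedral subgroup, and we prescribe
the multipliers of the oriented subgroups by (3.12.1).

A {\it chart} of a finite subgroup $G$ is a realization $(\rho,f)$ of $(G,X)$
which induces the given discriminants and mirrors and the prescribed
multipliers. In particular, the multiplier of $\rho(g)$ at $f(z)$ is the one
prescribed at the pole $z$. Charts restrict to subgroups, and
$h\in\PGL(2,K)$ takes a chart to the {\it conjugate} chart
$(h\rho h^{-1},hf)$.

\para{3.13. Lemma.} {\sl Every finite subgroup $G$ has a chart.}

\pf Take an embedding $\rho$ as in (A1). After composing it with an
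automorphism of $G$, we may assume that every element has the prescribed pair
of multipliers. For $Z_n$ we use a power map. For $D_n$ we use a power map on
the rotations which fixes one reflection, and for $A_5$ possibly the outer
automorphism. For $A_4$ and $S_4$ there is nothing to do. These automorphisms
preserve each conjugacy class of involutions, so the discriminants are
unchanged.

We first define $f$ on $Y_G$. For cyclic $G$, map $M(G)$ simplicially onto
$M(\rho G)$, respecting the multipliers at the poles. (For $G=1$, start with
any vertex.) For non-cyclic $G$, choose a matching $\beta$ between $X$ and
$\T_K$ which respects the multipliers. A flip at poles with stabilizer of order
$2$ does not affect this property. So by Lemmas 3.9 and 3.10 we may assume that
$\beta$ extends, unless $p=2$ and $G\cong A_5$.

In that case, let $z$ be a pole with stabilizer of order $3$. By our choice of
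multipliers, $\Sigma(\rho g_z,\rho A_G(z))$ has the multipliers $\zeta^{\pm1}$.
So has $\Sigma(\rho g_z,A_{\rho G}(\beta z))$, by the definition of $\zeta$.
Hence $\rho A_G(z)=A_{\rho G}(\beta z)$. The flip of $\beta$ violates this
equality, so it cannot extend. Therefore $\beta$ extends.

Now suppose that $f$ is defined on a $G$-stable subtree $Y$ containing all the
mirrors of $G$, and let $x\in Y$ be a node. By (A2), each half-edge at $x$
outside $Y$ has the stabilizer
$$
J=\{1\}\cup\{g\in G-\{1\}: d(x,M(g))<s(g)\}.
$$
The same holds for the half-edges at $f(x)$ outside $f(Y)$, and by (A1) there
are at least as many of these. Both sets are unions of copies of $G_x/J$, so
the first embeds equivariantly in the second. Doing this for one node in each
orbit, and repeating, we extend $f$ to $X$. \qed

\para{3.14. Lemma.} {\sl Let a finite subgroup $H$ fix a half-edge $\sigma$,
and suppose that $H$ is cyclic or that $\sigma\subset Y_H$. If $(\rho,f)$ and
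$(\rho',f')$ are charts of $H$, then after conjugating one of them we have
$\rho=\rho'$ and $f|_\sigma=f'|_\sigma$.}

\pf By Lemma 2.4 we may assume $\rho=\rho'$. We must move $f(\sigma)$ to
$f'(\sigma)$ by the centralizer of $\rho(H)$. For $H=1$ this is clear. For
cyclic $H$ and $\sigma\not\subset M(H)$ it is Lemma 2.6 (2). If $H$ is cyclic
and $\sigma\subset M(H)$, then $f$ and $f'$ differ on $M(H)$ by an integral
translation, or possibly by a reversal when $|H|=2$. Both are induced by the
centralizer.

Let $H$ be non-cyclic. We identify $H$ with $\rho(H)$ and $Y_H$ with $f(Y_H)$.
Then $\phi=f'f^{-1}$ is an isometry of $Y_H$ which preserves each mirror and
fixes the poles whose stabilizer has order at least $3$.

If $p$ is odd, then $H\cong D_n$ with $n$ odd, by (3.3.1) and (2.2.2). Let $u$
generate the rotations and let $b$ be a reflection. Then $\sigma$ lies in the
line $M(b)$, and $\phi$ fixes the point $M(b)\cap M(u)$. So $\phi$ acts on
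$M(b)$ as the identity or as the reversal about that point. The unique
involution of $K_u^\times/K^\times$ centralizes $H$. It generates a $D_2$ with
$b$ and preserves $M(u)$, so it induces this reversal.

If $p=2$ and $H$ contains an element $g\ne1$ of odd order, then $\sigma$ lies
in the line $M(g)$, on which $\phi$ is a translation. The projection of any
other mirror to $M(g)$ is bounded and $\phi$-stable, so this translation is
trivial.

If $p=2$ and $H$ is a $2$-group, then $Y_H=W$ in the notation of the proof of
Lemma 3.10. As $H$ fixes at most one point of each line $M(a)$, we have
$\sigma\subset W_0$. Now $\phi$ fixes every $m(a)$, so it is the identity on
$W_0$. \qed

\para{3.15. Lemma.} {\sl Let $\sigma$ be a half-edge whose stabilizer
$H=\Gamma_\sigma$ is not cyclic, and suppose $\sigma\not\subset Y_H$. If $w$ is
the extremity of $\sigma$ farther from $Y_H$, then $\Gamma_w=H$.}

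\pf Every element of $H$ fixes $w$, which lies on none of their mirrors. So $H$
is a $p$-group. Being non-cyclic, it is a dihedral $2$-group and contains a
$D_2$. Let $\gamma\in\Gamma_w$, and suppose that $H\cap\gamma H\gamma^{-1}$
contains some $g\ne1$. Then both $\sigma$ and $\gamma\sigma$ lead from $w$ to
$M(g)$, so $\gamma\in H$. Hence, if $H\ne\Gamma_w$, then $H$ is a Frobenius
complement in $\Gamma_w$. But the Sylow subgroups of a Frobenius complement are
cyclic or generalized quaternion \cite[V.\S8]{Hup67}, and these contain no
$D_2$. \qed

\para{3.16.} {\sl Proof of Theorem 3.7.} Necessity was proved in 3.12. For the
converse, note that $\gamma\in\Gamma$ transports a chart $(\rho,f)$ of $G$ to
the chart $(\rho(\gamma^{-1}\cdot\gamma),f\gamma^{-1})$ of
$\gamma G\gamma^{-1}$. If $\gamma\in G$, the two charts are conjugate. We shall
attach to every node $v$, equivariantly, a conjugacy class of charts of
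$\Gamma_v$.

Call a node $w$ {\it outer} if $\Gamma_w$ is non-cyclic and
$w\notin Y_{\Gamma_w}$. Its {\it parent} $w^-$ is the adjacent node in the
direction of $Y_{\Gamma_w}$. Since $\Gamma_w\subset\Gamma_{w^-}$, the parent is
either not outer or closer to its own hull than $w$ is to $Y_{\Gamma_w}$. At
the nodes which are not outer we choose classes arbitrarily, one orbit at a
time, by Lemma 3.13. At an outer node we take, inductively, the restriction of
the class of its parent.

Let $\sigma$ be any half-edge. We claim that the classes at its extremities
contain charts which agree on $\Gamma_\sigma$ and on $\sigma$. If Lemma 3.14
does not apply to $H=\Gamma_\sigma$, then Lemma 3.15 shows that $\sigma$ joins
an outer node to its parent, and the claim holds by construction.

Lift a maximal subtree of $\Gamma\backslash X$ to a subtree $S$ of $X$.
Proceeding outwards from one node of $S$, choose charts $(\rho_v,f_v)$,
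$v\in S$, in the given classes so that adjacent ones agree in the above sense.
Each orbit of half-edges not represented in $S$ has a representative
$\sigma=[v,t_\sigma w]$ with $v,w\in S$ and $t_\sigma\in\Gamma$. The claim gives
$h_\sigma\in\PGL(2,K)$ such that
$$
\rho_v(g)=h_\sigma\rho_w(t_\sigma^{-1}gt_\sigma)h_\sigma^{-1}\quad(g\in\Gamma_\sigma),
\qquad f_v=h_\sigma f_wt_\sigma^{-1}\ \text{ on }\sigma .
$$
By the Bass-Serre presentation of $\Gamma$ \cite[I.5.4]{Ser80}, the $\rho_v$
and the assignments $t_\sigma\mapsto h_\sigma$ define a homomorphism
$\rho\colon\Gamma\to\PGL(2,K)$.

For $\gamma\in\Gamma$, $v\in S$, and $x$ in a half-edge at $v$, put
$f(\gamma x)=\rho(\gamma)f_v(x)$. This is well defined around each node
$\gamma v$, because $f_v$ is $\Gamma_v$-equivariant. The two definitions on
each half-edge agree by the choices just made. So $f$ is an equivariant
simplicial map. It is injective around every node, hence injective, as $\T_K$
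is a tree. The kernel of $\rho$ thus acts trivially on $X$. It lies in some
$\Gamma_v$, on which $\rho=\rho_v$ is injective, so it is trivial.

The discriminants of $\rho$ are given by $\alpha$. If $M(g)$ is a line, then
$f(M(g))$ is a line fixed by the split element $\rho(g)$, so it is
$M(\rho g)$. If $M(g)$ is a point, we may conjugate $g$ so that $M(g)=v\in S$,
and then $f(v)=f_v(v)=M(\rho g)$. Hence $(\rho,f)$ is a realization inducing
the given structure. \qed

\vspace{1ex}
We end this section with some consequences. First, the two global conditions
disappear in genus zero.

\para{3.17. Lemma.} {\sl If $\Gamma\backslash X$ is a tree, then {\rm(A4)}
follows from {\rm(A1)--(A3)}, and $\varepsilon(\Gamma,X)=0$ for every
admissible structure.}

\pf A maximal finite cyclic subgroup whose mirror contains a half-edge $\sigma$
is self-normalizing in $\Gamma_\sigma$, by 3.3. By (2.2.1), any two such
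subgroups are conjugate in $\Gamma_\sigma$. This has two consequences. For a
line $M(C)$, the map $N_\Gamma(C)\backslash M(C)\to\Gamma\backslash X$ is
injective on half-edges. And the images of the mirrors of non-conjugate maximal
finite cyclic subgroups have no half-edge in common.

Suppose that $N_\Gamma(C)$ contains a translation. By the first consequence
$N_\Gamma(C)\backslash M(C)$ is not a circle, so $N_\Gamma(C)$ also contains a
reversal. Each translation is then a product of two reversals, and so
centralizes $C$.

The fixed points of non-conjugate icosahedral subgroups have distinct images in
$\Gamma\backslash X$. By the second consequence, a circuit in $\I$ would give a
non-trivial closed path in $\Gamma\backslash X$ without repeated half-edges. So
$\I$ is a forest. \qed

\para{3.18. Corollary.} {\sl Let $(T,G_\bullet)$ be a graph of finite groups,
with fundamental group $\Gamma$ and Bass-Serre tree $X$. It has a realization
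over $K$ in which all elements of finite order are split if and only if:
\begin{enumerate}
\item[\rm(1)] the valencies of $X$ are at most $q+1$, each $G_v$ is a group of
{\rm 2.2}, and $\zeta_{N(G_v)}\in K$;
\item[\rm(2)] for each $g\ne1$ of finite order, $X^g$ is the closed
$r(g)$-neighborhood of a straight line;
\item[\rm(3)] the pointwise stabilizer of each half-line is cyclic;
\item[\rm(4)] condition {\rm(A4)} holds and $\varepsilon(\Gamma,X)=0$.
\end{enumerate}
If $T$ is a tree, then {\rm(4)} follows from {\rm(1)--(3)}.}

\pf Necessity follows from (2.2.3), Lemma 2.6 and Theorem 3.7. Conversely, put
$\alpha=1$. Then (A1) follows from (1) and (2.2.3). The line in (2) is the only
line in $X^g$. Taking it for $M(g)$, we get (A2). Condition (A5) holds by Lemma
3.4. Now apply Theorem 3.7 and Lemma 3.17. \qed

\para{3.19. Remark.} (1) For finitely generated $\Gamma\neq1$, the tree
$\T^*_\Gamma$ is spanned by the mirrors and the axes of the hyperbolic
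elements. So the Kato graphs are exactly the graphs of groups satisfying 3.18
for which $\Gamma$ is finitely generated and $X$ is spanned by mirrors and
axes. The trees of groups asked for in \cite{Kat00} are those which contract to
one of these. The field enters only through $e$, $q$ and its roots of unity.

(2) Suppose that $X$ has no vertex of valency one and that (3.18.1) holds. Then
(3.18.2) can be checked on balls of radius $e+1$, one for each vertex of $T$.
Let $i(v)$ be the largest integer $i\le r(g)$ such that $g$ fixes the ball of
radius $i$ about the vertex $v$, and put $i(v)=-1$ if $gv\ne v$. Condition
(3.18.2) is equivalent to the following rule at each vertex $v$ fixed by $g$.
If $i(v)=r(g)$, exactly two neighbors have the value $r(g)$. If $i(v)<r(g)$,
exactly one neighbor has the value $i(v)+1$. All other neighbors have the value
$i(v)-1$. Indeed, under this rule the vertices with $i=r(g)$ form lines, and
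along a path leaving such a line $i$ drops by $1$ at each step until it reaches
$-1$. Since $X^g$ is connected, there is only one line.

\para{3.20. Corollary.} {\sl Let $p$ be odd, and let
$\Gamma\subset\Aut(\T_K)$ have finite stabilizers. Then $\Gamma$ is conjugate
in $\Aut(\T_K)$ to a subgroup of $\PGL(2,K)$ if and only if each of its
virtually cyclic subgroups is.}

\pf For $X=\T_K$, a realization is the same as such a conjugation. Suppose that
all virtually cyclic subgroups, finite ones included, are realizable. The fixed
locus of an element of finite order then determines its type and its mirror.
For a split or unramified involution, the type determines the discriminant,
since $p$ is odd. A ramified involution fixes a single point $x$, so every
finite subgroup containing it lies in $\Gamma_x$. Choose a realization of
$\Gamma_x$ for one midpoint $x$ in each orbit, use it to define $\alpha$ on the
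involutions fixing only $x$, and extend by conjugation. Then (A1) holds.

The mirrors are equivariant by construction. Each remaining assertion of
(A2)--(A5) concerns a finite group, or the extension of a finite group by one
translation. So the structure is admissible, and Theorem 3.7 applies. \qed

\sect{4. Examples}

\para{4.1.} {\sl Triangle groups} (cf.\ \cite[4.2]{Kat00}). Let $p=2$, let
$n\ge3$ be odd, and let $m\ge1$. Start from a straight line carrying the group
$Z_{2m}$. Join one of its vertices by a path of length $\ell$ to a vertex with
group $D_n$, and attach there a half-line carrying $Z_n$. The edges and inner
vertices of the path carry subgroups of $Z_{2m}$ of even order, the last edge
carrying $Z_2$.

The involution of $Z_{2m}$ fixes the whole path, and only one edge at its far
end. So (3.18.2) forces $\ell=e$. It also forces the edge ending at distance
$t$ from the line, and its end if $t<e$, to carry the group
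$\{1\}\cup\{g\ne1: r(g)\ge t\}$. With these choices (3.18.2) and (3.18.3) hold.
If $\zeta_n,\zeta_{2m}\in K$, the valencies are $2$, $3$, $n+2$ and $m'+2$,
where $m'$ is the odd part of $m$, and all are at most $q+1$. Hence
$D_n*_{Z_2}Z_{2m}$ is a discrete subgroup of $\PGL(2,K)$ for every such $K$.
This recovers Kato's example, without writing down any matrices.

\para{4.2.} {\sl Icosahedral circuits.} Let $K=\Q_2(\zeta_5)$, so that $e=1$
and $q=16$. Let $T$ be a circuit of length $2m$, with all vertex groups $A_5$
and edge groups alternately $A_4$ and $Z_5$, embedded in any way. The
Bass-Serre tree $X$ is regular of valency $5+12=17$, so $X\cong\T_K$.

Put $\alpha=-1$. Then (A1) holds, as $A_5$ embeds in $\PGL(2,K)$. Elements of
order $3$ or $5$ are split with $s=0$, and involutions are ramified with
$s=1/2$. Among the $17$ edges at a vertex, an involution of the vertex group
fixes one, and an element of order $3$ or $5$ fixes two. So the fixed locus of
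an involution is an edge, and the other fixed loci are lines. This gives (A2).
Two consecutive edges of such a line have a cyclic common stabilizer, which
gives (A3). Each line is reversed by an involution, which gives (A4) as in
Lemma 3.17. Two involutions of a vertex group fix the same edge if they
commute, and adjacent edges otherwise. This is (A5).

The graph $\I$ is a circuit of length $2m$. If one embedding of one edge group
$Z_5$ is composed with $h\mapsto h^2$, the monodromy of the double covering of
$\I$ changes. We thus obtain two graphs of groups which differ in a single
embedding. By Theorem 3.7, exactly one of them is realizable. Its fundamental
group $\Gamma^+$ is a cocompact lattice in $\PGL(2,K)$. The fundamental group
$\Gamma^-$ of the other is a cocompact lattice in $\Aut(\T_K)$ with the
following properties.

\smallskip
(a) {\sl Every virtually cyclic subgroup of $\Gamma^-$ is conjugate into
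$\PGL(2,K)$.} An infinite one preserves a line. It contains no icosahedral
subgroup, since that would fix the line pointwise. A finite one contains at
most one. So the icosahedral class vanishes in both cases.

\smallskip
(b) {\sl Every part of the graph of groups which omits an edge with group $Z_5$
is also part of a realizable graph of groups.} Indeed, one can change an
embedding at the omitted edge. As $m$ is arbitrary, realizability is not
determined by the parts of any bounded diameter.

\smallskip
(c) {\sl $\Gamma^-$ is not isomorphic to any subgroup of
$\PGL(2,\overline K)$.} The embeddings of $A_5$ in $\PGL(2,\overline K)$ form
two conjugacy classes, distinguished by the multipliers of an element of order
$5$. The embeddings of $A_4$ form one class and have trivial centralizer. So an
embedding of $A_4$ has exactly two extensions to $A_5$, one in each class, and
their images are different. In a faithful representation, adjacent vertex
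groups have different images. Hence each edge of $T$ imposes a bijection
between the classes of embeddings at its two extremities, and the composite of
these bijections around $T$ must be the identity. It is the identity for
$\Gamma^+$. Changing one embedding of $Z_5$ alters exactly one of the
bijections, so it is not the identity for $\Gamma^-$.

\para{4.3. Remark.} The icosahedral class is also needed for Kato graphs.
Subdivide each edge of the circuit in 4.2. At each new vertex with group $A_4$,
attach an edge and a terminal vertex with group $D_2$, followed by a half-line
with group $Z_2$. Over $K(\sqrt{-1})$, where $e=2$, the result satisfies
(3.18.1)--(3.18.3) and (A4), and its fundamental group and icosahedral class
are unchanged. So in genus one, the condition $\varepsilon(\Gamma,X)=0$ cannot
be dropped from Corollary 3.18.

\end{document}
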